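\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The unitary spectrum of random $2$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Linial--Meshulam complex $Y(n,p)$ with coefficients in all unitary representations of its fundamental group at once. For $\log n\ll np=n^{o(1)}$ we prove that the union of the twisted spectra, multiplied by $\sqrt{np}$, converges to $[-2,2]$. Thus the bound given by Garland's method is asymptotically exact, including its constant. We find the order of the top of the spectrum inside the critical window for cohomology. We also prove that for $np\le 10$, well past the homological phase transition at $np\approx 2.754$, the fundamental group acts properly on Hilbert space.
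\end{abstract}
\maketitle

\section{Introduction}

Once a random graph is connected, the next question is how well connected it is, and the standard measure is the spectrum of its simple random walk. We write \emph{w.h.p.} for ``with probability tending to $1$ as $n\to\infty$''.

\begin{theorem}\label{thm:graph}
Fix $\eps>0$ and let $np\gg\log n$. With probability $1-o(1/n)$, all eigenvalues of the random walk on $G(n,p)$, except the largest, have modulus at most $(2+\eps)/\sqrt{np}$.
\end{theorem}

This follows from the bound $\E\|A-\E A\|\le(2+o(1))\sqrt{np}$ for the adjacency matrix \cite{bbk}, concentration of the norm \cite{akv}, and Chernoff's bound for the degrees.

The complex $Y\sim Y(n,p)$ has $n$ vertices, all $\binom n2$ edges, and each triangle independently with probability $p$. Linial and Meshulam \cite{lm} located the threshold for $H^1(Y,\Z/2)=0$ at $p=2\log n/n$. Kahle and Pittel \cite{kp} showed that in the window $p=(2\log n+c)/n$ the only obstructions are \emph{isolated} edges, those lying in no triangle. Hoffman, Kahle and Paquette \cite{hkp} proved that, once these are gone, first cohomology vanishes with coefficients in every unitary representation of $\pi_1(Y)$. This is Kazhdan's property (T). The group itself stays nontrivial for $p\le n^{-1/2-\eps}$, by Babson, Hoffman and Kahle \cite{bhk}.

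The proof in \cite{hkp} uses Garland's method, which shows that certain representations cannot exist. Our aim is to construct the representations that it does not exclude, and so obtain a two-dimensional analogue of Theorem \ref{thm:graph} together with a matching lower bound.

\subsection{Topological preliminaries}

Let $Y$ be a finite connected $2$-complex, with fundamental group $\Gamma$ and universal cover $\widetilde Y$. The \emph{degree} of an edge is the number of triangles containing it. The \emph{link} $\lk_Y(u)$ is the graph on the neighbours of $u$ in which $vw$ is an edge if $uvw$ is a triangle. In $Y(n,p)$ each link is distributed as $G(n-1,p)$.

Suppose that every vertex lies in a triangle, and let $\pi$ be a unitary representation of $\Gamma$. Consider the vector-valued functions on the vertices of $\widetilde Y$ with $f(\gamma u)=\pi(\gamma)f(u)$. Let $\|f\|^2$ be the mean of $|f(u)|^2$, where $u$ is a uniform vertex of a uniform triangle of $Y$. The twisted random walk
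$$
(M_\pi f)(u)=\frac{\sum_v\deg(uv)f(v)}{\sum_v\deg(uv)}
$$
is self-adjoint. We define the \emph{unitary spectrum} $\Sigma(Y)$ to be the union of the spectra of $M_\pi$ over all $\pi$ with no nonzero invariant vector, and we set $\lambda(Y)=\sup\Sigma(Y)$.

A group has the \emph{Haagerup property} if it has a metrically proper action by affine isometries on a Hilbert space. Such a group has no infinite subgroup with property (T).

\subsection{Garland's method}

The following form of the method of \cite{ga,bs,zu} is known as the trickle-down bound; see Oppenheim \cite{op}.

\begin{theorem}\label{thm:garland}
Suppose that $Y$ has no isolated edge, and that on every link all eigenvalues of the random walk, except the largest, lie in $[-\lambda,\lambda]$, where $\lambda<1/2$. Then
$$
\Sigma(Y)\subseteq\Bigl[-\frac{\lambda}{1+\lambda},\ \frac{\lambda}{1-\lambda}\Bigr].
$$
\end{theorem}

\begin{proof}
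The mean of $f$ on the link of $u$ is $M_\pi f(u)$. Applying the hypothesis in each link and averaging gives
$$
\bigl|\ip{M_\pi f}{f}-\|M_\pi f\|^2\bigr|\le\lambda\bigl(\|f\|^2-\|M_\pi f\|^2\bigr).
$$
So a point $x$ of the spectrum has $x=1$ or $|x|\le\lambda(1+x)$. If $1$ were in the spectrum it would be isolated, hence an eigenvalue. An eigenfunction would be constant, and its value would be an invariant vector.
\end{proof}

The proof sees only the links, and gives no reason for the bound to be attained. Optimal constants are known for groups acting on $\widetilde A_2$ buildings \cite{cms}, where spherical functions are available. A random complex has no such symmetry.

\subsection{Main results}

\begin{theorem}\label{thm:spec}
For every $\eps>0$ there is $b>0$ such that, if $\log n\ll np\le n^b$, then w.h.p.\ the set $\sqrt{np}\,\Sigma(Y)$ is within Hausdorff distance $\eps$ of $[-2,2]$. In particular, if $\log n\ll np=n^{o(1)}$, then w.h.p.
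$$
\lambda(Y)=\frac{2+o(1)}{\sqrt{np}}.
$$
\end{theorem}

Inside the window of \cite{kp} we obtain the order of magnitude.

\begin{theorem}\label{thm:window}
Let $p=(2\log n+c)/n$ with $c$ fixed. There is a constant $C$ such that w.h.p.\ either $Y$ has an isolated edge and $\lambda(Y)=1$, or $Y$ has no isolated edge and
$$
C^{-1}\le\lambda(Y)\sqrt{\log n}\le C.
$$
\end{theorem}

Now let $p=c/n$. Newman \cite{ne} showed that $\pi_1(Y)$ is w.h.p.\ free for $c<2.455$, and not free once $c$ exceeds the Linial--Peled constant $c_2\approx2.754$ \cite{lp}. It is conjectured in \cite{hkp} that a giant free factor with property (T) is born at $c_2$. In fact the group keeps a strong negation of (T) for much longer.

\begin{theorem}\label{thm:haag}
If $np\le10$, then w.h.p.\ $\pi_1(Y)$ has the Haagerup property.
\end{theorem}

We do not determine the threshold for the Haagerup property, and we do not expect $10$ to be its value. Theorem \ref{thm:spec} also leaves open the range $n^b<np\ll\sqrt n$, where short cycles in the links eventually become too common for our method.

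\subsection{A local-to-global theorem}

All three results rest on a deterministic construction. Let $Z$ be a finite connected complex made of simplices, with multiple edges allowed. Its \emph{blocks} are the maximal simplices of dimension at least $2$. We call $Z$ a \emph{block complex} if every triangle lies in just one block. A block is \emph{small} if it is a triangle, and \emph{large} otherwise. Large blocks will be used to fill in the short cycles of random links.

Let $L_u$ be the graph whose vertices are the edges at $u$, two being adjacent if they lie in a common block. A path in $L_u$ is \emph{reduced} if consecutive steps use different blocks. A \emph{circuit} is a closed path with $j\ge2$ distinct vertices and $j$ distinct blocks. The \emph{girth} of $Z$ is the least length of a circuit in any $L_u$. Unwrapping all circuits gives a cover $\widetilde L_u$, each component of which is a tree of cliques.

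Fix $r$ with $-1/\dim Z<r\le1$, and put $s=r/(1+r)$. For each edge $e$, lying in $k_e$ small blocks, fix $\rho_e\ge0$ with
\begin{equation}\label{eq:rho}
(k_e-1)\rho_e<1.
\end{equation}
For a reduced path $v_0,\dots,v_j$ in $\widetilde L_u$, define $G(v_0,v_j)=x_j$, where
\begin{equation}\label{eq:rec}
x_0=1,\qquad x_1=s,\qquad x_{i+1}=s(1+\rho_i)x_i-\rho_ix_{i-1}.
\end{equation}
Here $\rho_i=\rho_{v_i}$ if both steps at $v_i$ use small blocks, and $\rho_i=0$ otherwise. If the girth is at least $12$, this also defines $G$ on the pairs at distance at most $5$ in $L_u$.

\begin{theorem}\label{thm:glue}
Let $Z$ be a block complex of girth at least $12$, and let $\Gamma=\pi_1(Z)$. Suppose that for every $u$ there is a real positive definite matrix $K_u$, indexed by $L_u$, which agrees with $G$ on all pairs at distance at most $5$. Then $\Gamma$ is torsion-free, and the following hold.
\begin{enumerate}
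\item If $r<1$, there is a unitary representation of $\Gamma$ whose coefficients vanish at infinity, and an equivariant function $f$ with $|f(u)|=1$ at every vertex and $\ip{f(u)}{f(v)}=r$ on every edge. The vectors $(f(v)-rf(u))/\sqrt{1-r^2}$, for $v$ adjacent to $u$, have Gram matrix $K_u$.
\item If $r=1$, then $\Gamma$ has the Haagerup property.
\end{enumerate}
\end{theorem}

Several ingredients are classical. Kernels that are multiplicative along geodesics go back to Haagerup \cite{ha} and Bo\.zejko \cite{bo}. Gluing Gram matrices over a tree is the construction behind Gaussian Markov fields and chordal completions \cite{gjsw}. The two-step recurrence is modelled on spherical functions and Gaussian waves on trees, as in \cite{cghv}. Our mean-square estimate in Section \ref{sec:haag} is a condition of Kesten--Stigum type \cite{ks}.

\section{Proof of Theorem \ref{thm:glue}}

We use real Hilbert spaces and complexify at the end.

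\smallskip\noindent{\bf (1)} \emph{Local spaces.}
If $r<1$, let $H_t$, for a block $t$, be spanned by unit vectors $f(v)$, $v\in t$, with pairwise inner products $r$. If $r=1$, let the points $f(v)$ form a regular simplex of side $1$, and let $H_t$ be spanned by their differences. At a vertex $u\in t$ put
$$
a_v=\frac{f(v)-rf(u)}{\sqrt{1-r^2}}\quad(r<1),\qquad a_v=f(v)-f(u)\quad(r=1).
$$
These are unit vectors with pairwise inner products $s$.

For an edge $e=uv$, let $E_e$ be spanned by $f(u),f(v)$ if $r<1$, and by $f(v)-f(u)$ if $r=1$. Let $H_e$ be the direct sum of $E_e$ and the spaces $H_t\ominus E_e$, $t\supset e$. Declare these summands orthogonal, with one exception: for two small blocks, the unit normals to $e$ pointing towards the third vertices have inner product $-\rho_e$. By \eqref{eq:rho} this form is positive definite. Its definition is symmetric in $u$ and $v$.

Fix $u$. Over a component of $\widetilde L_u$, glue copies of the spaces $H_e$ along the spaces $H_t$, one at a time, making each new $H_e\ominus H_t$ orthogonal to everything already built. Then the branches at any block $t$ are mutually orthogonal modulo $H_t$. In particular,
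\begin{equation}\label{eq:M}
H_{uv}\ominus H_t\ \perp\ H_{uv'}\quad\text{if $t$ is the first block on the path from $v$ to $v'$.}
\end{equation}
Let $w$ be joined to $v$ by a block $t'$, and let $t$ be another block at $v$. If $t'$ and $t=uvv'$ are both small, the projection of $a_w$ to $H_t$ is
\begin{equation}\label{eq:pred}
sa_v-\rho_{uv}(a_{v'}-sa_v).
\end{equation}
Otherwise it is $sa_v$. So the Gram matrix of the vectors $a_v$ obeys \eqref{eq:rec}, and equals $G$.

Now let $H_u$ have a basis $a_v$, $v\in L_u$, with Gram matrix $K_u$, together with an orthogonal unit vector $f(u)$ if $r<1$. We have compatible isometric inclusions $H_t\subseteq H_e\subseteq H_u$. For $v,v'$ at distance at most $3$, statement \eqref{eq:M} involves only pairs at distance at most $5$. It therefore holds in $H_u$ for such $v,v'$. We write $P_e$ and $P_t$ for the orthogonal projections to $H_e$ and $H_t$.

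\smallskip\noindent{\bf (2)} \emph{Geometry of the universal cover.}
Make every simplex of $Z$ regular Euclidean of side $1$. A vertex link consists of spherical simplices of side $\pi/3$ glued at vertices. A closed local geodesic in it follows a closed reduced path, so has length at least $4\pi$. By the link condition and the Cartan--Hadamard theorem \cite[II.4, II.5]{bh}, the universal cover $X$ is CAT(0). As $\Gamma$ acts freely, it is torsion-free. Straight segments in simplices are local geodesics, so simplices are convex in $X$, and two of them can meet only in a common face. Thus $X$ is a simplicial complex.

Its vertex links are flag complexes with no induced cycle of length $4$ or $5$, so $X$ is systolic. We use three standard properties of such complexes \cite{ch,js}. Here $B_j$ and $S_j$ denote a ball and a sphere about a vertex, in the graph metric $d$.
\begin{itemize}
\item Pairwise adjacent vertices span a simplex.
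\item Every geodesic with ends in $B_j$ lies in $B_j$.
\item If $\sigma$ is a simplex in $S_j$, $j\ge1$, the vertices of $S_{j-1}$ adjacent to all of $\sigma$ span a nonempty simplex. We call them the \emph{parents} of $\sigma$.
\end{itemize}
Lift all the spaces of part (1) to $X$.

\smallskip\noindent{\bf (3)} \emph{An invariant form.}
For a geodesic $y_0,\dots,y_m$ define
$$
T_{y_my_0}=P_{y_{m-1}y_m}\cdots P_{y_1y_2}P_{y_0y_1}:H_{y_0}\to H_{y_m},
$$
where $P_{y_iy_{i+1}}$ is taken in $H_{y_i}$. Let $T_{uu}$ be the identity.

We show by induction on $m$ that this depends only on the endpoints. Suppose two geodesics reach $w=y_m$ from different vertices $y,y'$. These are parents of $w$, so they are adjacent and have a common parent $z$. Let $t,t'$ be the blocks containing $zyy'$ and $wyy'$. In $L_y$ the vertices $z,w$ are at distance $2$, and applying \eqref{eq:M} at both ends gives
$$
P_{yw}P_{zy}=P_{t'}P_t\quad\text{on }H_z.
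$$
On the right, $P_{t'}$ may be computed inside $H_{yy'}$. The expression is therefore symmetric in $y,y'$, which completes the induction.

Since $T_{uv}=T_{vu}^*$, the formula $\ip{x}{x'}=\ip{T_{vu}x}{x'}$, for $x\in H_u$ and $x'\in H_v$, defines a symmetric $\Gamma$-invariant form on the algebraic sum $\bigoplus_uH_u$.

The form identifies the two copies of each $H_{uv}$. That is,
\begin{equation}\label{eq:ident}
T_{zu}x=T_{zv}x\qquad(x\in H_{uv},\ z\text{ any vertex}).
\end{equation}
If $d(z,u)\ne d(z,v)$, use a geodesic through the edge $uv$. Otherwise $uv$ has a parent $y$ relative to $z$. If $t$ is the block containing $uvy$, then by \eqref{eq:M} both sides equal $T_{zy}P_tx$.

\smallskip\noindent{\bf (4)} \emph{Positivity.}
We prove by induction on $j$ that the form is nonnegative on $\bigoplus_{u\in B_j}H_u$. This is clear for $j=0$. For $w\in S_j$, let $N_w$ be the orthogonal complement in $H_w$ of the sum of the spaces $H_{wv}$, $v$ a parent of $w$. For an edge $ww'$ in $S_j$, let $t$ be the block containing it and its parents, and put $F_{ww'}=H_{ww'}\ominus H_t$. As $H_t\perp N_w$, we have $P_{ww'}N_w\subseteq F_{ww'}$. We claim that
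\begin{equation}\label{eq:F}
F_{ww'}\perp H_{wy}\quad\text{for every neighbour $y\ne w'$ of $w$ in $B_j$.}
\end{equation}
Indeed, $w'$ is joined through $t$ to a parent of $w$, the parents of $w$ are pairwise adjacent, and $y$ is one of them or is adjacent to one. This gives a walk of length at most $3$ in $L_w$ from $w'$ to $y$, which starts through $t$ and does not return to $w'$. Now \eqref{eq:M} gives \eqref{eq:F}.

It follows that $N_w\perp H_z$ for each $z\in B_j\setminus\{w\}$ which is not a neighbour of $w$ in $S_j$. To see this, take a geodesic from $w$ to $z$, which stays in $B_j$. If its first step goes to a parent, the first projection kills $N_w$. Otherwise it starts $w,w',y$ with $w'\in S_j$. The first projection maps $N_w$ into $F_{ww'}$, and the second kills $F_{ww'}$, by \eqref{eq:F} at $w'$.

By \eqref{eq:ident}, any vector supported on $B_j$ equals, modulo the radical of the form, $x+\sum_{w\in S_j}n_w$ with $x$ supported on $B_{j-1}$ and $n_w\in N_w$. Its square is
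$$
\ip xx+\sum_w|n_w|^2+2\sum_{ww'\subset S_j}\ip{P_{ww'}n_w}{P_{ww'}n_{w'}}.
$$
For fixed $w$ the spaces $F_{ww'}$ are mutually orthogonal, by \eqref{eq:F}. So, by Bessel's inequality, the square is at least
$$
\ip xx+\sum_{ww'\subset S_j}|P_{ww'}n_w+P_{ww'}n_{w'}|^2\ge0.
$$

Dividing by the radical and completing gives a Hilbert space $H$ with an orthogonal action of $\Gamma$. It contains each $H_u$, and the projection from $H_u$ to $H_v$ is $T_{vu}$.

\smallskip\noindent{\bf (5)} \emph{The case $r<1$.}
The vectors $f(u)$ have the required inner products. Let $y_0,\dots,y_3$ be a geodesic. A vector whose norm is preserved by $T_{y_3y_0}$ lies in all three spaces $H_{y_iy_{i+1}}$. The vectors $f(v)$ with $d(u,v)\le1$ form a basis of $H_u$. Comparing expansions in $H_{y_1}$ and $H_{y_2}$, we see that such a vector involves only vertices within distance $1$ of both $y_0$ and $y_3$. There are none, so $\|T_{y_3y_0}\|<1$. There are finitely many orbits of such geodesics. Hence $\|T_{vu}\|$ decays exponentially in $d(u,v)$, and the coefficients vanish at infinity.

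\smallskip\noindent{\bf (6)} \emph{The case $r=1$.}
The edge vectors sum to zero around every triangle. As $X$ is simply connected, they are the increments of a map $f$ from its vertices to $H$, equivariant for an affine isometric action.

Take a geodesic $y_0,\dots,y_m$, and let $\beta_i$ be the projection of $f(y_m)-f(y_i)$ to $H_{y_i}$. For $i<m$,
$$
\beta_i=f(y_{i+1})-f(y_i)+P_{y_iy_{i+1}}\beta_{i+1}\ \in\ H_{y_iy_{i+1}}.
$$
The space $H_{y_i}\ominus H_{y_{i-1}y_i}$ is orthogonal to $H_{y_j}$ for all $j<i$. Therefore
$$
|f(y_m)-f(y_0)|^2\ge\sum_{i=1}^{m-1}D_i^2,\qquad D_i=\operatorname{dist}(\beta_i,H_{y_{i-1}y_i}).
$$

For $1\le i\le m-2$, no value of $\beta_{i+1}\in H_{y_{i+1}y_{i+2}}$ makes $D_i=D_{i+1}=0$. Indeed, if $D_{i+1}=0$, then $\beta_{i+1}$ is zero or equals $\alpha(f(w)-f(y_{i+1}))$, where $w$ is the unique common neighbour of $y_i,y_{i+1},y_{i+2}$. With $\alpha=0$ in the first case,
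$$
\beta_i=(1-\alpha)(f(y_{i+1})-f(y_i))+\alpha(f(w)-f(y_i)).
$$
Now $D_i=0$ forces $\alpha=1$ and $d(w,y_{i-1})\le1$, contradicting $d(y_{i-1},y_{i+2})=3$.

Thus $D_i^2+D_{i+1}^2$ is the squared norm of an affine function with no zero on a finite-dimensional space, and so it has a positive minimum. Up to the action there are finitely many such functions. Hence $|f(y_m)-f(y_0)|^2\ge c(m-2)$ for some $c>0$, and the action is proper. \qed

\section{Proofs of Theorem \ref{thm:spec} and Theorem \ref{thm:window}}

We first turn $Y$ into a block complex of large girth. A cycle in a link of $Y$ corresponds to a disc of triangles, which we call a \emph{wheel}. Given $g$, the wheel is \emph{short} if the cycle has length less than $g$.

\begin{lemma}\label{lem:blocks}
Let $g\ge24$ and $g\log(np+2)\le(\log n)/100$. Then w.h.p.\ $Y$ lies in a block complex $Z$ of girth at least $g/2$, on the same vertices, such that $\pi_1(Y)\to\pi_1(Z)$ is an isomorphism and the following hold.
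\begin{enumerate}
\item[(a)] The small blocks are the triangles of $Y$ that lie in no short wheel. An edge of $Z$ outside $Y$ lies in just one block.
\item[(b)] A large block has at most $2g$ vertices. For each of its vertices $u$, its edges at $u$ that belong to $Y$ form a connected set in $\lk_Y(u)$.
\item[(c)] A ball of radius $g$ in any $L_u$ meets at most two large blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set of triangles \emph{edge-connected} if it can be ordered so that each triangle after the first shares an edge with an earlier one. Call a step \emph{closing} if it brings no new vertex. With $F$ triangles and $V$ vertices there are $F+2-V$ closing steps, whatever the order.

Encode such a set by a plane spanning tree of its triangles, the shared edges, the set of closing steps, and the vertices. The expected number of sets in $Y$ with $F$ triangles and $j$ closing steps is then at most
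$$
24^Fn^{F+2-j}(F+2)^jp^F.
$$
The sum over $F\le10g$ and $j\ge3$ is $o(1)$. So we may assume that
\begin{equation}\label{eq:sparse}
\text{every edge-connected set of at most $10g$ triangles has at most two closing steps.}
\end{equation}
The step that completes a wheel is always closing.

Group the short wheels into the classes generated by sharing an edge, and let $W$ be the union of a class. Starting from one wheel, each further wheel that adds a triangle adds a closing step. By \eqref{eq:sparse}, $W$ is one wheel or a union of two. In the second case there are exactly two closing steps. Thus, after the first wheel, each triangle is attached along one edge with a new vertex, except the last, which is attached along two or three edges. So $W$ is simply connected and has connected links.

For each $W$, take an abstract simplex on its vertex set and attach it to $Y$ along $W$ only. This gives $Z$. Van Kampen's theorem gives the statement about $\pi_1$, and (a) and (b) are clear. Distinct large blocks share no edge. If (c) failed, the three nearest large blocks, joined to the centre by shortest paths, would give at most $9g$ triangles of $Y$ with three closing steps.

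Finally, consider a circuit of length less than $g/2$. By (c) it uses at most two large blocks. These cannot be consecutive, so it also uses a small block $t$. Add the triangles of its other blocks first and $t$ last. The last step is closing, so by \eqref{eq:sparse} there is at most one large block, and it comes from a single wheel. Replace the step through that block, if any, by a path of length at most $g/2$ in the link of the wheel. We get a closed walk in a link of $Y$, of length less than $g$, that uses $t$ exactly once. Hence $t$ lies in a short wheel, contradicting (a).
\end{proof}

\begin{lemma}\label{lem:rep}
Fix $\theta\in(-1,1)$. There are $b,k_0,C>0$ such that, for $np\le n^b$, w.h.p.\ the following holds. Let $k\ge k_0$ be an integer bounding the edge degrees of $Y$, and put
$$
\mu=\theta/\sqrt k,\qquad r=2\mu/(1-\mu)^2.
$$
Then $\pi_1(Y)$ has a representation and a function $f$ as in Theorem \ref{thm:glue}(1), with $\|K_u\|\le k^C$ for all $u$. The representation has no nonzero invariant vector.
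\end{lemma}

\begin{proof}
Take $\rho_e=\mu^2$ for all $e$, so that \eqref{eq:rho} holds. Here $s=2\mu/(1+\mu^2)$, and along paths of small blocks \eqref{eq:rec} has the solution
$$
\bar x_j=\mu^j\Bigl(1+j\,\frac{1-\mu^2}{1+\mu^2}\Bigr).
$$

\smallskip\noindent{\bf (1)} Let $A$ be the adjacency operator of the $k$-regular tree. Define the polynomial $q_j$ by requiring that $(k-1)^{j/2}q_j(A/\sqrt{k-1})$ be the distance-$j$ matrix. As $k\to\infty$, $q_j$ tends to the Chebyshev polynomial $U_j$, orthonormal for the semicircle law on $[-2,2]$. Put $\eta=(1-\theta^2)/32$. We claim that there is $R=R(\theta)\ge5$ such that, for all large $k$, some sum of squares of polynomials $h=\sum_{j\le R}h_jq_j$ has
\begin{equation}\label{eq:target}
h_0=1-\eta,\qquad h_j=(k-1)^{j/2}\bar x_j\quad(1\le j\le5).
\end{equation}

As $k\to\infty$, these six numbers tend to the first six Chebyshev coefficients of
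$$
\psi(x)=\sum_{j\ge0}(j+1)\theta^jU_j(x)-\eta=\frac{1-\theta^2}{(1-\theta x+\theta^2)^2}-\eta,
$$
and $\psi\ge\eta$ on $[-2,2]$. Perturb $\psi$ by seven small polynomials of degree at most $5$, obtaining positive functions whose coefficient vectors span a simplex in $\R^6$ with that of $\psi$ in its interior. Approximate each of them uniformly, and closely enough, by the square of a polynomial. For all large $k$, the vector \eqref{eq:target} is then a convex combination of the vectors of the first six $q_j$-coefficients of these seven fixed squares. This proves the claim.

\smallskip\noindent{\bf (2)} Apply Lemma \ref{lem:blocks} with $g=4R+24$, taking $b$ small enough. For large $k$ we have $|r|<1/(2g)$, so $r$ is admissible. Let $L_u^0$ be the spanning subgraph of $L_u$ given by the small blocks. Attach trees to make it $k$-regular, and let $A'$ be the resulting adjacency operator. The girth exceeds $2R$. Hence the restriction $K^0$ of $h(A'/\sqrt{k-1})$ to $L_u^0$ is positive semidefinite, vanishes beyond distance $R$, and $K^0+\eta I$ has entry $\bar x_j$ at distance $j\le5$.

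It remains to treat the pairs at distance at most $5$ in $L_u$ whose shortest path uses a large block. By the girth bound they are at distance more than $R$ in $L_u^0$, so $K^0$ vanishes on them. Let $E$ equal $G$ on these pairs and zero elsewhere. Assign each unordered pair to one large block $t$ on its path, and write $E=\sum_tE_t$ accordingly.

There are $O(k^{j-1})$ reduced paths of length $j\le5$ that use a given $t$, and \eqref{eq:rec} gives $x_j=O(k^{-j/2})$ along each. The constants depend only on $g$. So $E_t$ has Hilbert--Schmidt norm $O(k^{-1/2})$. By Lemma \ref{lem:blocks}(c), each row is nonzero in at most two of the $E_t$. Thus $\|E\|=O(k^{-1/2})<\eta$, and
$$
K_u=K^0+\eta I+E
$$
is positive definite. It has bounded entries and range at most $R$, so $\|K_u\|\le k^C$.

Now Theorem \ref{thm:glue} applies. The group is torsion-free, and nontrivial by \cite{bhk}, so it is infinite. Since the coefficients vanish at infinity, there is no nonzero invariant vector.
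\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Theorems \ref{thm:graph} and \ref{thm:garland}, with a union bound over the links, give $\sqrt{np}\,\Sigma(Y)\subseteq[-2-\eps,2+\eps]$ w.h.p.

Conversely, w.h.p.\ all edge degrees are $(1+o(1))np$. Fix $\theta$ and apply Lemma \ref{lem:rep} with $k$ the largest degree. The transition probabilities $p_{uv}$ of the walk are at most $2/n$, so
$$
|M_\pi f(u)-rf(u)|^2\le\Bigl|\sum_vp_{uv}a_v\Bigr|^2\le\frac{2\|K_u\|}{n}\le n^{-1/2},
$$
provided $b<1/4$ is small enough. Hence $\Sigma(Y)$ has a point within $n^{-1/4}$ of $r=(2\theta+o(1))/\sqrt{np}$. Let $\theta$ run through a finite $(\eps/4)$-net of $(-1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
If $e$ is isolated, the parity of the number of crossings of $e$ defines a nontrivial character $\pi$ of $\pi_1(Y)$. The function $f=\pm1$ that changes sign just on the lifts of $e$ has $M_\pi f=f$. So $\lambda(Y)=1$.

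In any case all degrees are w.h.p.\ at most $k=\lceil10\log n\rceil$. Lemma \ref{lem:rep} with $\theta=1/2$ gives $\lambda(Y)\ge\ip{M_\pi f}f=r\ge k^{-1/2}$.

For this $p$, with probability $1-o(1/n)$ a link consists of one component and isolated vertices, by the usual first moment bound. With the same probability, the nontrivial eigenvalues of the walk on that component are $O((\log n)^{-1/2})$ \cite[Theorem 1.1]{hkp}. When $Y$ has no isolated edge, Theorem \ref{thm:garland} now gives the upper bound.
\end{proof}

\section{Proof of Theorem \ref{thm:haag}}\label{sec:haag}

Here $r=1$ and $s=1/2$. The degrees are unbounded, so \eqref{eq:rho} forces $\rho_e$ to vary, and we can control $G$ only on average. We show that its rows are nevertheless square-summable, and then obtain the matrices $K_u$ by duality. Below, $c$ and $C$ denote positive absolute constants.

Let $Z$ be given by Lemma \ref{lem:blocks} with $g=\lceil(\log n)^{2/3}\rceil$. W.h.p., every connected set $S$ in every link of $Y$ satisfies
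\begin{equation}\label{eq:deg}
\sum_{v\in S}\deg v\le C(|S|+\log n).
\end{equation}
Indeed, the expected number of trees on $j$ vertices in all links is at most $n^2(10e)^j$, and more than $m$ further edges meet a given one with probability at most $e^{20j-m}$.

Attach independent Poisson variables $\xi_e$ of mean $10-np$ to the edges of $Y$, and set
$$
\rho_e=\rho(\deg e+\xi_e),\qquad
\rho(k)=\begin{cases}1/\max(13,k),&k\le100,\\0,&k>100.\end{cases}
$$
On the other edges of $Z$ put $\rho_e=0$. Then $1-(k_e-1)\rho_e\ge1/100$, so \eqref{eq:rho} holds.

\smallskip\noindent{\bf (1)} \emph{One step of the recurrence.}
Let $T(\rho)$ be the linear map $(x_{i-1},x_i)\mapsto(x_i,x_{i+1})$ in \eqref{eq:rec}. In the coordinates $x=x_i$ and $y=x_{i-1}-x_i/2$ it is
$$
(x,y)\mapsto(x/2-\rho y,\ 3x/4+\rho y/2).
$$
For $0\le\rho\le1/13$ this contracts the maximum norm by a factor $0.8$. So any product of $j$ such maps has norm at most $C(0.8)^j$.

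The average contraction is much stronger. Put $\mu=2-\sqrt3$ and $\zeta=\rho-\mu^2$, and use the coordinates $z=x_i-\mu x_{i-1}$ and $w=x_{i-1}/20$. Since $1+\mu^2=4\mu$, the map is
$$
(z,w)\mapsto\bigl(\mu z+\zeta(z/2-10\sqrt3\,w),\ z/20+\mu w\bigr).
$$
Let $\Phi=z^2+w^2$, and take $\rho=\rho(2+P)$ with $P$ Poisson of mean $10$. Summing the Poisson series gives
$$
0.0012\le m_1:=\E\zeta\le0.0014,\qquad m_2:=\E\zeta^2\le0.000052.
$$
(The values are about $0.00129$ and $0.0000492$.) Therefore
\begin{equation}\label{eq:contract}
\begin{aligned}
\E\,\Phi\circ T(\rho)={}&\bigl(\mu^2+\mu m_1+\tfrac14m_2+\tfrac1{400}\bigr)z^2+(\mu^2+300m_2)w^2\\
&+2\bigl(\tfrac1{20}\mu-10\sqrt3\,\mu m_1-5\sqrt3\,m_2\bigr)zw\\
\le{}&0.075z^2+0.088w^2+0.016|zw|\ \le\ 0.096\,\Phi.
\end{aligned}
\end{equation}
What matters is that $0.096<1/10$.

\smallskip\noindent{\bf (2)} \emph{The rows of $G$ are square-summable.}
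Put $q=0.98$, $\ell=\lfloor g/4\rfloor$ and $T_v=T(\rho_v)$. We claim that w.h.p., for every directed edge $v_0v_1$ of every link of $Y$ and every $j\le\ell$,
\begin{equation}\label{eq:paths}
\sum\|T_{v_j}\cdots T_{v_1}\|^2\le Cq^j\log n.
\end{equation}
The sum is over the non-backtracking paths $v_0,\dots,v_{j+1}$ in that link for which none of $v_1,\dots,v_j$ lies on a cycle shorter than $g$.

Fix a unit vector $x\in\R^2$. Explore the link breadth-first from $v_1$ to depth $\ell$, with $v_0$ removed. Stop if $\sqrt n$ vertices are found, which does not happen when \eqref{eq:deg} holds. A processed vertex $v$ with $N$ children is assigned the matrix $T(\rho(1+N+\xi_v))$. This equals $T_v$ if $v$ lies on no cycle shorter than $g$, and the paths in \eqref{eq:paths} follow the exploration tree.

Give a vertex at depth $j$ the weight $q^{-j}\Phi(Tx)$, where $T$ is the product of the matrices assigned to its ancestors. All weights are at most $C$, since $0.8^2<q$. Let $W$ be the total weight of the vertices found but not yet processed.

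The number $N$ is binomial with parameters $m=(1-o(1))n$ and $p$. For any function $F$ we have $\E[NF(N)]=mp\,\E F(1+N')$, where $N'$ is binomial with parameters $m-1$ and $p$. The law of $N'+\xi_v$ is within $o(1)$ of that of $P$ in total variation. So, by \eqref{eq:contract}, processing a vertex of weight $\omega$ changes $W$ by an amount $\Delta$ which, conditionally on the past, satisfies
$$
\E\Delta\le-\omega/100,\qquad|\Delta|\le C(N+1)\omega.
$$
As $\omega\le C$ and $N$ has bounded exponential moments, $\E e^{c\Delta}\le1$ for a small enough $c$. Thus $e^{cW}$ is a supermartingale, and $W$ ever exceeds $C\log n$ with probability at most $n^{-4}$. A union bound over the link, over $v_0,v_1$, and over two basis vectors $x$ proves \eqref{eq:paths}.

Now consider the reduced paths in $L_u$ with a given first step and $\ell$ interior vertices. By the girth bound and Lemma \ref{lem:blocks}(c), at most four vertices of such a path lie in large blocks. Each has degree at most $C\log n$ in $L_u$. The other vertices lie on no short cycle of $\lk_Y(u)$, so \eqref{eq:paths} applies to the at most five stretches that they form. The sum of the squared norms of the products in \eqref{eq:rec}, over all these paths, is therefore at most
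$$
C\ell^4(\log n)^9q^{\ell}<1/2.
$$
Cutting longer paths into pieces with $\ell$ interior vertices shows that $\sum_wG(v,w)^2<\infty$ for every $v\in\widetilde L_u$.

\smallskip\noindent{\bf (3)} \emph{A lower bound for $G$.}
From now on fix a component $L$ of $L_u$, with cover $\widetilde L$. Let $\kappa_v$ be one plus the number of blocks at $v$. We claim that
\begin{equation}\label{eq:slack}
G':=G-c_0\diag(1/\kappa_v)\quad\text{is positive semidefinite on }\widetilde L,
\end{equation}
for an absolute constant $c_0>0$.

Root $\widetilde L$ at a vertex $o$, and use the vectors $a_v$ with Gram matrix $G$ from Section 2(1). Put $i_o=a_o$. For a child $w$ of $v$, let $i_w$ be $a_w$ minus its projection to the space of the block joining $v$ to its parent $v'$, or to the line of $a_o$ if $v=o$. By \eqref{eq:pred},
$$
i_w=a_w-\tfrac12(1+\rho)a_v+\rho a_{v'},
$$
where $\rho=\rho_v$ if $v\ne o$ and both blocks are small, and $\rho=0$ otherwise. These vectors fall into mutually orthogonal groups. The children of $v$ in one large block form a group with Gram matrix $\frac12I+\frac14J$, where $J$ is the all-ones matrix. The children of $v$ in small blocks form a group with Gram matrix at least $\frac3{400}I$. Indeed, this bound holds for the normals $a_w-a_v/2$, and it passes to Schur complements.

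Given a finitely supported $\varphi$, we can now solve, group by group, for a vector $y$ with $\ip y{a_v}=\varphi(v)$ for all $v$. A large block contributes at most $C(\varphi(v)^2+\sum_w\varphi(w)^2)$ to $|y|^2$, because the quadratic form of $(\frac12I+\frac14J)^{-1}$ is at most $4$ on the all-ones vector. The small blocks at $v$ contribute at most
$$
C\Bigl(\kappa_v\varphi(v)^2+\sum_w\varphi(w)^2+\kappa_v\rho^2\varphi(v')^2\Bigr).
$$
Here $\kappa_v\rho^2\le1$, and the last term vanishes unless $v,v'$ are joined by a small block. Hence $|y|^2\le C\sum_v\kappa_v\varphi(v)^2$. Taking $\varphi(v)=\alpha_v/\kappa_v$ and applying Cauchy--Schwarz to $\ip y{\sum\alpha_va_v}$ gives $|\sum\alpha_va_v|^2\ge c_0\sum\alpha_v^2/\kappa_v$. This is \eqref{eq:slack}.

We also record that
\begin{equation}\label{eq:ball}
\sum_{w:\,d(v,w)\le5}\kappa_w\le C\log n.
\end{equation}
By Lemma \ref{lem:blocks}, this ball has at most $4g$ vertices that are not edges of $Y$. The rest lie within distance $5$, in $\lk_Y(u)$, of a connected set of size $O(g)$. Applying \eqref{eq:deg} six times gives \eqref{eq:ball}.

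\smallskip\noindent{\bf (4)} \emph{Completion on the finite link.}
Suppose that the entries of $G$ at distance at most $5$ have no positive definite completion on $L$. Separate the affine space of completions from the open positive definite cone. We obtain a nonzero positive semidefinite matrix $Q$, supported on the pairs at distance at most $5$, with
\begin{equation}\label{eq:dual}
\ip QG:=\sum_{v,w\in L}Q(v,w)G(v,w)\le0.
\end{equation}
Lift $Q$ to an operator $\widetilde Q$ of range $5$ on $\widetilde L$. We show that it is nearly positive, by the IMS localization argument \cite{si}.

Let $R=\lfloor g/5\rfloor$, and let $h$ be the distance from the root. For $j\in\Z$, let $\chi_j$ be a constant multiple of $\sin(\pi(h-j)/R)$ on the set $j\le h\le j+R$, and zero elsewhere. Choose the constant so that $\sum_j\chi_j^2=1$. Then
$$
\sum_j(\chi_j(v)-\chi_j(w))^2\le C/R^2\qquad\text{if }d(v,w)\le5.
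$$
Split the support of $\chi_j$ according to the ancestor at level $\max(j-3,0)$. Different classes are more than $5$ apart, and each has diameter at most $2R+6$. Since $2R+11<g/2$, the restriction of $\widetilde Q$ to a class is a principal submatrix of $Q$. So $\ip{\widetilde Q\chi_j\varphi}{\chi_j\varphi}\ge0$ for finitely supported $\varphi$. Summing over $j$ gives
$$
\ip{\widetilde Q\varphi}\varphi\ge-\frac C{R^2}\sum_{v,w}|\widetilde Q(v,w)\varphi(v)\varphi(w)|.
$$
Since $Q$ is positive semidefinite, each summand is at most
$$
\frac12\Bigl(\frac{\kappa_w}{\kappa_v}\widetilde Q(v,v)\varphi(v)^2+\frac{\kappa_v}{\kappa_w}\widetilde Q(w,w)\varphi(w)^2\Bigr).
$$
By \eqref{eq:ball}, therefore,
\begin{equation}\label{eq:almost}
\widetilde Q+\delta\diag\bigl(\widetilde Q(v,v)/\kappa_v\bigr)\ge0\ \text{ on }\ell^2(\widetilde L),\qquad\delta=\frac{C\log n}{R^2}=o(1).
\end{equation}

The kernel $G'$ is positive semidefinite, has square-summable rows, and is invariant under the deck group $F$ of $\widetilde L\to L$. Godement's theorem \cite[13.8.6]{di} says that a square-summable function of positive type on a discrete group is a diagonal coefficient of the regular representation. Apply it to each of the finitely many vectors that generate the representation of $F$ defined by $G'$. That representation is then contained in a finite multiple of the regular one. In other words,
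$$
G'(v,w)=\sum_i\sum_{\gamma\in F}\varphi_i(\gamma v)\varphi_i(\gamma w)
$$
for finitely many real $\varphi_i\in\ell^2(\widetilde L)$. Testing \eqref{eq:almost} on these functions and summing gives
$$
\ip Q{G'}+\delta\sum_{v\in L}\frac{Q(v,v)}{\kappa_v}G'(v,v)\ge0.
$$
As $G'(v,v)\le1$, it follows that
$$
\ip QG\ge(c_0-\delta)\sum_{v\in L}\frac{Q(v,v)}{\kappa_v}>0,
$$
contradicting \eqref{eq:dual}.

So every component of $L_u$ has a positive definite completion, and we take $K_u$ to be their direct sum. Theorem \ref{thm:glue}(2) now shows that $\pi_1(Y)=\pi_1(Z)$ has the Haagerup property. \qed

\begin{thebibliography}{99}
\bibitem{akv} N. Alon, M. Krivelevich and V. Vu, \emph{On the concentration of eigenvalues of random symmetric matrices}, Israel J. Math. 131 (2002).
\bibitem{bhk} E. Babson, C. Hoffman and M. Kahle, \emph{The fundamental group of random 2-complexes}, J. Amer. Math. Soc. 24 (2011).
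\bibitem{bs} W. Ballmann and J. \'Swi\k{a}tkowski, \emph{On $L^2$-cohomology and property (T) for automorphism groups of polyhedral cell complexes}, Geom. Funct. Anal. 7 (1997).
\bibitem{bbk} F. Benaych-Georges, C. Bordenave and A. Knowles, \emph{Spectral radii of sparse random matrices}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020).
\bibitem{bo} M. Bo\.zejko, \emph{Positive definite functions on the free group and the noncommutative Riesz product}, Boll. Un. Mat. Ital. A 5 (1986).
\bibitem{bh} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{cms} D. Cartwright, W. M{\l}otkowski and T. Steger, \emph{Property (T) and $\widetilde A_2$ groups}, Ann. Inst. Fourier 44 (1994).
\bibitem{ch} V. Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. 24 (2000).
\bibitem{cghv} E. Cs\'oka, B. Gerencs\'er, V. Harangi and B. Vir\'ag, \emph{Invariant Gaussian processes and independent sets on regular graphs of large girth}, Random Structures Algorithms 47 (2015).
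\bibitem{di} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.
\bibitem{ga} H. Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. 97 (1973).
\bibitem{gjsw} R. Grone, C. Johnson, E. S\'a and H. Wolkowicz, \emph{Positive definite completions of partial Hermitian matrices}, Linear Algebra Appl. 58 (1984).
\bibitem{ha} U. Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. 50 (1979).
\bibitem{hkp} C. Hoffman, M. Kahle and E. Paquette, \emph{Spectral gaps of random graphs and applications}, Int. Math. Res. Not. (2021), arXiv:1201.0425.
\bibitem{js} T. Januszkiewicz and J. \'Swi\k{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. IH\'ES 104 (2006).
\bibitem{kp} M. Kahle and B. Pittel, \emph{Inside the critical window for cohomology of random $k$-complexes}, Random Structures Algorithms 48 (2016).
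\bibitem{ks} H. Kesten and B. Stigum, \emph{Additional limit theorems for indecomposable multidimensional Galton--Watson processes}, Ann. Math. Statist. 37 (1966).
\bibitem{lm} N. Linial and R. Meshulam, \emph{Homological connectivity of random 2-complexes}, Combinatorica 26 (2006).
\bibitem{lp} N. Linial and Y. Peled, \emph{On the phase transition in random simplicial complexes}, Ann. of Math. 184 (2016).
\bibitem{ne} A. Newman, \emph{On freeness of the random fundamental group}, arXiv:1601.07520.
\bibitem{op} I. Oppenheim, \emph{Local spectral expansion approach to high dimensional expanders, Part I: Descent of spectral gaps}, Discrete Comput. Geom. 59 (2018).
\bibitem{si} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues, I}, Ann. Inst. H. Poincar\'e Sect. A 38 (1983).
\bibitem{zu} A. \.Zuk, \emph{Property (T) and Kazhdan constants for discrete groups}, Geom. Funct. Anal. 13 (2003).
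\end{thebibliography}
\end{document}
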